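# A classification of weak mirror pairs of Lie algebras and nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cleyton, Lauret and Poon proved that a totally real semi-direct product has a symplectic weak mirror. We replace this sufficient condition by necessary and sufficient ones in every dimension, and we determine all the mirrors. We do this for arbitrary Lie algebras up to isomorphism of differential Gerstenhaber algebras, and for arbitrary complex nilmanifolds up to quasi-isomorphism. For nilpotent algebras the semi-direct construction turns out to be exhaustive in dimension six, but not in dimension eight.

## 1. Introduction

A *DGA* is a unital $\mathbb Z$-graded differential Gerstenhaber algebra over $\mathbb C$.

- For a complex manifold $X$, $\mathrm{DGA}(X)$ is $\Omega^{0,*}(X,\Lambda^*T^{1,0})$ with $\bar\partial$ and the Schouten bracket.
- For a symplectic manifold $(Y,\omega)$, $\mathrm{DGA}(Y,\omega)$ is the de Rham algebra $\Omega(Y;\mathbb C)$, with the Schouten bracket transported by $v\mapsto\iota_v\omega$.

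The invariant versions on Lie algebras are written $\mathrm{DGA}(\mathfrak h,J)$ and $\mathrm{DGA}(\mathfrak k,\omega)$. The latter also makes sense for a symplectic Lie algebra over $\mathbb C$.

Following Merkulov (see [CLP]), a complex and a symplectic object are *weak mirrors* if their DGAs are quasi-isomorphic. By this we mean joined by a finite chain of quasi-isomorphisms in either direction, written $\simeq$. They are *strict mirrors* if the DGAs are isomorphic. The papers [CP, CLP] study strict mirrors, because a single quasi-isomorphism between the DGAs of nilpotent Lie algebras is an isomorphism [CP].

### Previous results

The main theorem of [CLP, §4] states the following. If $\mathfrak h=JV\ltimes V$ with $V$ an abelian ideal (a *totally real semi-direct product*), then $(\mathfrak h,J)$ has the strict mirror $(JV\ltimes V^*,\omega_J)$. That paper also lists the six-dimensional nilpotent special Lagrangian pairs of this form, and sets the goal of constructing all mirror pairs of solvmanifolds.

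Cleyton and Poon [CP] classified the self-mirror pseudo-Kähler nilpotent algebras of dimension six. Further constructions appear in [COP, GPR]. Work on T-duality [CG, dBGS] and on SYZ mirrors of solvmanifolds [CGKM] starts from a given fibration or ideal. Guan and Muro [GM] showed that the DGA of a Poisson manifold is quasi-isomorphic to its de Rham algebra with zero bracket. I know of no earlier necessary and sufficient condition for the existence of a mirror in general dimension.

### New results

Let $J$ be an integrable complex structure on a real Lie algebra $\mathfrak h$. Put $\mathfrak g=\mathfrak h_{\mathbb C}$ and $\mathfrak q=\mathfrak h^{0,1}$. Give $\mathfrak d=\mathfrak g\ltimes\mathfrak g^*$ the invariant pairing $\langle x+\xi,y+\eta\rangle=\xi(y)+\eta(x)$. It is the direct sum, as a vector space, of the subalgebras
$$L=\mathfrak q\ltimes\operatorname{Ann}\mathfrak q,\qquad \bar L=\bar{\mathfrak q}\ltimes\operatorname{Ann}\bar{\mathfrak q}.$$

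An *admissible pair* $(\mathfrak a,\varepsilon)$ consists of an abelian ideal $\mathfrak a\subset\mathfrak g$ and a $\mathfrak g$-invariant form $\varepsilon\in\Lambda^2\mathfrak a^*$ such that

- $\mathfrak a+\mathfrak q=\mathfrak a+\bar{\mathfrak q}=\mathfrak g$, and
- $\varepsilon$ is nondegenerate on $\mathfrak a\cap\mathfrak q$ and on $\mathfrak a\cap\bar{\mathfrak q}$.

For any subspace $\mathfrak a\subset \mathfrak g$ and any $\varepsilon\in\Lambda^2\mathfrak a^*$, set
$$I(\mathfrak a,\varepsilon)=\{x+\xi\in\mathfrak d: x\in\mathfrak a,\ \xi|_{\mathfrak a}=\iota_x\varepsilon\}.$$

**Theorem A.** *Let $(\mathfrak h,J)$ be any finite-dimensional real Lie algebra with a complex structure.*

1. *$\mathrm{DGA}(\mathfrak h,J)\cong\mathrm{DGA}(\mathfrak k,\omega)$ for some symplectic Lie algebra $(\mathfrak k,\omega)$ over $\mathbb C$ if and only if an admissible pair exists.*
2. *In that case $(\mathfrak k,\omega)$ is unique up to isomorphism. For any admissible pair, with $I=I(\mathfrak a,\varepsilon)$, it is*
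$$\mathfrak k=\mathfrak d/I,\qquad \omega_I(u,v)=\langle u_{\bar L},v_L\rangle,$$
*where subscripts denote the unique lifts to $\bar L$ and $L$. The real strict mirrors of $(\mathfrak h,J)$ are exactly the real forms of $(\mathfrak k,\omega_I)$.*
3. *If the pair is real, then $(\mathfrak h\ltimes\mathfrak h^*)/I_{\mathbb R}$ with the form $\frac i2\omega_I$ is a real strict mirror.*

The theorem of [CLP] is the case $\varepsilon=0$ of part 3.

**Theorem B.** *Let $X$ be a compact nilmanifold with Lie algebra $\mathfrak h$ and invariant complex structure $J$. Let $(Y,\omega)$ be any connected symplectic manifold. Then $X$ and $Y$ are weak mirrors if and only if*

*(i) $\mathfrak g=\mathfrak q\oplus\mathfrak a$ for some abelian ideal $\mathfrak a$, and*

*(ii) the Chevalley–Eilenberg algebra $\Lambda L^*$ is the minimal model of $\Omega(Y;\mathbb C)$.*

*If $Y$ is a nilmanifold with Lie algebra $\mathfrak k$, then (ii) says that $\mathfrak k_{\mathbb C}\cong L$. In this form the criterion also holds for nilpotent Lie algebras $(\mathfrak h,J)$ and $(\mathfrak k,\omega)$, with or without lattices.*

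*Moreover, $X$ has a compact weak mirror if and only if (i) holds and $L$ is symplectic and defined over $\mathbb Q$. The mirror can then be chosen to be a nilmanifold.*

For example, a complex parallelizable nilmanifold other than a torus has no weak mirror. There $\mathfrak q$ is an ideal, so (i) would make $\bar{\mathfrak q}\cong\mathfrak g/\mathfrak q\cong\mathfrak a$ abelian.

**Theorem C.** *For a complex nilmanifold $X$ of real dimension six, the following are equivalent:*

*(a) $X$ has a compact weak mirror;*

*(b) $(\mathfrak h,J)$ has a real strict mirror;*

*(c) $(\mathfrak h,J)$ is a totally real semi-direct product;*

*(d) $(\mathfrak h,J)$ occurs in the table below.*

*The nilmanifolds weakly mirror to $X$ are exactly those with the listed Lie algebra $\mathfrak k$, with any lattice and any symplectic form.*

| $\mathfrak h$ | $J$ | $\mathfrak k$ |
|---|---|---|
| $\mathfrak h_1=(0,0,0,0,0,0)$ | any | $\mathfrak h_1$ |
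| $\mathfrak h_3=(0,0,0,0,0,12+34)$ | any | $\mathfrak h_6$ |
| $\mathfrak h_4=(0,0,0,0,12,14+23)$ | non-abelian | $\mathfrak h_7$ |
| $\mathfrak h_6=(0,0,0,0,12,13)$ | any | $\mathfrak h_6$ |
| $\mathfrak h_7=(0,0,0,12,13,23)$ | any | $\mathfrak h_4$ |
| $\mathfrak h_8=(0,0,0,0,0,12)$ | any | $\mathfrak h_8$ |
| $\mathfrak h_9=(0,0,0,0,12,14+25)$ | any | $\mathfrak h_9$ |
| $\mathfrak h_{10}=(0,0,0,12,13,14)$ | any | $\mathfrak h_{10}$ |
| $\mathfrak h_{11}=(0,0,0,12,13,14+23)$ | any | $\mathfrak h_{11}$ |

Section 6 shows that in higher dimensions both nonzero $\varepsilon$ and non-real $\mathfrak a$ are needed, and that a nilmanifold can have a weak mirror without having a strict one. We do not classify non-nilpotent solvmanifolds up to quasi-isomorphism.

## 2. Lagrangian ideals and Theorem A

We use Drinfeld's theory of Manin triples [Dr]. A Manin triple $(D,M,M')$ is a Lie algebra $D$ with an invariant nondegenerate symmetric form and two complementary Lagrangian subalgebras. It defines a DGA, namely $\Lambda M'=\Lambda M^*$ with the Schouten bracket of $M'$ and the Chevalley–Eilenberg differential of $M$. Invariance of the form determines $[M,M']$ from the brackets of $M$ and $M'$. Hence two triples are isomorphic exactly when their DGAs are.

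By definition, $\mathrm{DGA}(\mathfrak h,J)$ comes from $(\mathfrak d,L,\bar L)$, and $\mathrm{DGA}(\mathfrak k,\omega)$ comes from
$$(\mathfrak k\ltimes\mathfrak k^*,\ \mathfrak k,\ \{x+\iota_x\omega\}).\tag{1}$$

A Lagrangian ideal $I\subset D$ is abelian, since $\langle[I,I],D\rangle=\langle I,[I,D]\rangle=0$. If $I$ is complementary to $M$, the pairing therefore gives an isomorphism
$$(D,M,I)\cong(M\ltimes M^*,M,M^*).\tag{2}$$

For $r\in\Lambda^2M$ write $r\xi=\iota_\xi r$, and let $[\xi,\eta]_r=\operatorname{ad}^*_{r\xi}\eta-\operatorname{ad}^*_{r\eta}\xi$ be the Koszul bracket on $M^*$. Equivalently,
$$[\xi,\eta]_r(x)=[x,r](\xi,\eta).\tag{3}$$

**Lemma 1.** *$M$ has a complementary Lagrangian ideal if and only if the bracket of $M'=M^*$ equals $[\,,]_r$ for some $r\in\Lambda^2M$ with $[r,r]=0$.*

*Proof.* The Lagrangian complements of $M$ in $M\ltimes M^*$ are the graphs $\{r\xi+\xi\}$. Such a graph is a subalgebra exactly when $r[\xi,\eta]_r=[r\xi,r\eta]$, which is the Yang–Baxter equation $[r,r]=0$. Its bracket is then $[\,,]_r$. Together with (2), this proves necessity.

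Conversely, given $r$, the triple $(M\ltimes M^*,M,\operatorname{graph}r)$ has the same DGA as $(D,M,M')$. So the two triples are isomorphic, and $M^*$ gives the required ideal. ∎

**Lemma 2.** *The Lagrangian ideals of $\mathfrak d$ are the subspaces $I(\mathfrak a,\varepsilon)$ with $\mathfrak a$ an abelian ideal and $\varepsilon$ invariant. Such an ideal is complementary to $L$ exactly when $\mathfrak a+\mathfrak q=\mathfrak g$ and $\varepsilon$ is nondegenerate on $\mathfrak a\cap\mathfrak q$. The same holds for $\bar L$ and $\bar{\mathfrak q}$.*

*Proof.* A Lagrangian subspace $I$ with projection $\mathfrak a\subset\mathfrak g$ satisfies $I\cap\mathfrak g^*=\operatorname{Ann}\mathfrak a$. So it equals $I(\mathfrak a,\varepsilon)$ for a unique skew form $\varepsilon$. It is $\mathfrak g$-stable exactly when $\mathfrak a$ and $\varepsilon$ are invariant. It is $\mathfrak g^*$-stable exactly when $\operatorname{ad}^*_{\mathfrak a}\mathfrak g^*\subset\operatorname{Ann}\mathfrak a$, that is, when $[\mathfrak a,\mathfrak a]=0$.

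Finally, the projection $I\cap L\to\mathfrak g$ has kernel $\operatorname{Ann}(\mathfrak a+\mathfrak q)$, and its image is the radical of $\varepsilon|_{\mathfrak a\cap\mathfrak q}$. ∎

**Lemma 3.** *$L$ has a complementary Lagrangian ideal if and only if condition (i) of Theorem B holds.*

*Proof.* Given (i), take $I(\mathfrak a,0)$.

Conversely, let $I(\mathfrak a,\varepsilon)$ be an ideal complementary to $L$. The subspace $\mathfrak b=\mathfrak a\cap\mathfrak q$ is normalized by $\mathfrak a$ and by $\mathfrak q$, so it is an ideal of $\mathfrak g$. Since $\varepsilon$ is invariant and nondegenerate on $\mathfrak b$, the $\varepsilon$-orthogonal $\mathfrak a'$ of $\mathfrak b$ in $\mathfrak a$ is an ideal with $\mathfrak a=\mathfrak b\oplus\mathfrak a'$. Thus $\mathfrak g=\mathfrak q\oplus\mathfrak a'$. ∎

**Proof of Theorem A.**

*Existence.* In the triple (1), $\mathfrak k^*$ is a Lagrangian ideal complementary to both subalgebras. So a strict mirror yields an admissible pair, by Lemma 2.

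Conversely, let $I$ come from an admissible pair, and identify $\mathfrak d/I$ with $L$. Under (2), $\bar L$ becomes $\{u+\iota_u\omega_I\}$. This subspace is Lagrangian, is a subalgebra, and meets $L$ trivially. Hence $\omega_I$ is skew, closed and nondegenerate, and the triple has the form (1).

*Uniqueness.* We use Moser's method. An isomorphism $\mathrm{DGA}(\mathfrak k,\omega)\cong\mathrm{DGA}(\mathfrak k',\omega')$ identifies $\mathfrak k$ with $\mathfrak k'$ in such a way that $[\,,]_r=[\,,]_{r'}$. Here $r,r':\mathfrak k^*\to\mathfrak k$ are the inverses of the contraction maps. By (3), $z=r'-r$ is ad-invariant, so it is central for the Schouten bracket. Therefore $r_t=r+tz$ satisfies $[r_t,r_t]=0$ for all $t\in\mathbb C$.

The map $r_t$ is invertible for all but finitely many $t$. For such $t$, the inverse $r_t^{-1}:\mathfrak k\to\mathfrak k^*$ is a 1-cocycle, because its graph is a subalgebra. Since $z:\mathfrak k^*\to\mathfrak k$ is equivariant, $D_t=\frac12zr_t^{-1}$ is a derivation of $\mathfrak k$. Skew-symmetry gives
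$$D_tr_t+r_tD_t^*=z.$$

Choose a smooth path $t(s)$ from $0$ to $1$ avoiding the exceptional values, and solve $\dot g=\dot tD_tg$ with $g(0)=1$. Each $g(s)$ is an automorphism of $\mathfrak k$. Both $grg^*$ and $r_{t(s)}$ solve the linear equation $\dot R=\dot t(D_tR+RD_t^*)$ with initial value $r$. Hence $g(1)$ carries $r$ to $r'$.

The DGA of a real symplectic Lie algebra is that of its complexification, so the statement on real forms follows.

*Real pairs.* For $t\neq0$, the automorphism $x+\xi\mapsto x+t\xi$ of $\mathfrak d$ preserves $L$ and $\bar L$ and multiplies the pairing by $t$. Applying the construction to the image of $I$ shows that $(\mathfrak d/I,t\omega_I)$ is also a strict mirror.

If $I$ is real and $u,v$ are real, then $u_{\bar L}=\overline{u_L}$. Hence $\overline{\omega_I(u,v)}=\omega_I(v,u)$, and $\frac i2\omega_I$ is real. ∎

For $\mathfrak h=JV\ltimes V$ and the pair $(V_{\mathbb C},0)$, part 3 gives $JV\ltimes V^*$ with $\frac i2\omega_I(x,\mu)=\mu(Jx)$. This is the mirror of [CLP].

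## 3. An invariant of quasi-isomorphism

A chain of quasi-isomorphisms need not preserve the Manin triple, so Theorem B requires a different tool. The invariant below is motivated by Safronov's description [Sa] of shifted Poisson structures on $\Lambda L^*$ as quasi-Lie bialgebras up to twist. We do not use his theorem.

Our sign convention is
$$[a,b]=-(-1)^{(|a|-1)(|b|-1)}[b,a],\qquad [a,bc]=[a,b]c+(-1)^{(|a|-1)|b|}b[a,c].$$

Let $A$ be a DGA and $\mathfrak n$ a finite-dimensional nilpotent complex Lie algebra. Give $\Lambda\mathfrak n$ the Schouten bracket and the zero differential, with $\mathfrak n$ in degree one. The tensor product $A\otimes\Lambda\mathfrak n$ is a DGA in which $[A,\Lambda\mathfrak n]=0$. For $\alpha,\beta\in A^1$, $x,y\in\mathfrak n$ and $r\in\Lambda^2\mathfrak n$, we have
$$[\alpha x,\beta y]=\alpha\beta[x,y]+[\alpha,\beta]xy,\qquad [\alpha x,r]=\alpha[x,r].\tag{4}$$

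The subspace $A\otimes\Lambda^{\ge1}\mathfrak n$ is a shifted dg Lie algebra, and $A\otimes\Lambda^{\ge2}\mathfrak n$ is an ideal in it. A *Maurer–Cartan (MC) element* is an element $\Theta$ of degree two with $d\Theta+\frac12[\Theta,\Theta]=0$. By (4), the MC elements of the quotient $A\otimes\mathfrak n$ are the *flat connections*:
$$\theta=\sum\alpha^ix_i\in A^1\otimes\mathfrak n,\qquad d\theta+\tfrac12\sum\alpha^i\alpha^j[x_i,x_j]=0.$$

**Definition.** $A$ is *liftable* if, for every such $\mathfrak n$, every flat connection lifts to an MC element of $A\otimes\Lambda^{\ge1}\mathfrak n$.

**Proposition 4.** *Liftability is invariant under $\simeq$.*

*Proof.* Let $f:C\to A$ be a quasi-isomorphism. Form the DGA
$$P=\{(c,a)\in C\times A[t,dt]:a|_{t=0}=f(c)\},$$
where $t$ and $dt$ have zero brackets. The maps $(c,a)\mapsto c$ and $(c,a)\mapsto a|_{t=1}$ are surjective quasi-isomorphisms. We may therefore assume that $f$ is surjective, with acyclic kernel $K$.

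Since $\mathfrak n$ acts nilpotently on each $\Lambda^p\mathfrak n$, the filtration by the spaces $\Lambda^{\ge p}\mathfrak n$ has a finite refinement by graded subspaces
$$\Lambda^{\ge1}\mathfrak n=F_0\supset F_1\supset\dots\supset F_N=0,\qquad F_0F_j+[F_0,F_j]\subset F_{j+1}.$$
We now apply the usual Goldman–Millson obstruction argument.

*Claim.* Let $j\le l$. Suppose MC elements of $C\otimes F_0/F_j$ and $A\otimes F_0/F_l$ have the same image in $A\otimes F_0/F_j$. Then they have a common MC lift to $C\otimes F_0/F_l$.

By induction we may take $l=j+1$. Choose any common lift $\Psi$ of degree two. Its curvature $R=d\Psi+\frac12[\Psi,\Psi]$ lies in $K\otimes F_j/F_{j+1}$, which is central and acyclic. The Bianchi identity gives $dR=-[\Psi,R]=0$. So $R=d\kappa$ with $\kappa$ in that subspace, and $\Psi-\kappa$ is the required lift. This proves the Claim.

Suppose $A$ is liftable and $\theta$ is a flat connection over $C$. Lift $f\theta$, and apply the Claim with $F_j=\Lambda^{\ge2}\mathfrak n$ and $l=N$. This lifts $\theta$.

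Suppose $C$ is liftable. By the Claim with $j=0$, a flat connection over $A$ is the image of one over $C$. Lift the latter and apply $f$. ∎

**Proposition 5.** *The DGA of a symplectic manifold or symplectic Lie algebra is liftable.*

*Proof.* Let $E$ be the complexified tangent bundle or the complexified Lie algebra. Identify $A$ with $\Gamma(\Lambda E)$ by $v\mapsto\iota_v\omega$.

The element $\omega\in A^2$ corresponds to minus the inverse bivector. Differentiating this inverse along $v$ gives $[\iota_v\omega,\omega]=-\mathcal L_v\omega=-d\iota_v\omega$. So the derivations $d$ and $[\omega,\cdot]$ agree on all 1-forms, and hence everywhere. In particular $[\omega,\omega]=0$.

Now $A\otimes\Lambda\mathfrak n$ is the Schouten algebra of the product Lie algebroid $E\times\mathfrak n$, with differential $[\omega,\cdot]$. Flatness of $\theta$ says exactly that $v\mapsto v+\theta(v)$ is a Lie algebroid morphism. It therefore induces a map $F:A\to A\otimes\Lambda\mathfrak n$ preserving products and brackets.

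Write $F(\omega)=\omega+\Theta$, with $\Theta\in A\otimes\Lambda^{\ge1}\mathfrak n$. Then
$$0=\tfrac12[F\omega,F\omega]=d\Theta+\tfrac12[\Theta,\Theta].$$
At a point, write $\omega=\sum p^jq^j$, and let $P_j,Q_j$ be the dual basis. Then
$$F\omega=\sum\big(p^j-\theta(Q_j)\big)\big(q^j+\theta(P_j)\big)=\omega+\theta+\sum\theta(P_j)\theta(Q_j).$$
So $\Theta$ lifts $\theta$. ∎

**Proposition 6.** *If $\mathfrak h$ is nilpotent and $\mathrm{DGA}(\mathfrak h,J)$ is liftable, then (i) holds.*

*Proof.* The algebra $\mathfrak d$ is nilpotent, hence so is $L$. Take $A=\Lambda L^*$ and $\mathfrak n=L$. For dual bases $\xi^i,e_i$, the element $\theta=\sum\xi^ie_i$ is flat.

Since $A^0=\mathbb C$ and $A^{<0}=0$, a lift has the form $\theta-r$ with $r\in\Lambda^2L$. By (4), the components of the MC equation in $A^1\otimes\Lambda^2L$ and in $\Lambda^3L$ are
$$\tfrac12\sum[\xi^i,\xi^j]e_ie_j=\sum\xi^k[e_k,r],\qquad [r,r]=0.$$
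By (3), the first equation says that the bracket on $L^*=\bar L$ is $[\,,]_r$. Lemmas 1 and 3 now give (i). ∎

For the converse we need one more lemma. For Poisson manifolds it is due to Guan and Muro [GM]. The following argument also covers Lie algebras.

**Lemma 7.** *Let $E$ be a complexified tangent bundle or a complex Lie algebra, and let $r\in\Gamma(\Lambda^2E)$ satisfy $[r,r]=0$. Then $A=\Gamma(\Lambda E^*)$ with the Koszul bracket of $r$ is quasi-isomorphic to $A$ with the zero bracket.*

*Proof.* On any Lie algebroid, a bivector with vanishing Schouten square makes the algebra of forms into a DGA under the Koszul bracket [KS]. Apply this to $E\times T\mathbb R$ and the bivector $tr$. Its square vanishes because $r$ has no $\partial_t$ component.

For the resulting bracket, $t$ and $dt$ are central. For $\alpha,\beta\in A^1$ and $f\in A^0$,
$$[\alpha,\beta]=t[\alpha,\beta]_r+r(\alpha,\beta)\,dt,\qquad [\alpha,f]=t[\alpha,f]_r.$$
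So $A[t,dt]$ is a sub-DGA. Evaluation at $t=0$ and at $t=1$ gives DGA morphisms to the two structures on $A$. Both are quasi-isomorphisms by the Poincaré lemma. ∎

## 4. Proof of Theorem B

Hasegawa, Sillari and Tomassini [HST, Theorem 1.1] proved that invariant forms compute the Dolbeault cohomology of every compact nilmanifold with invariant complex structure. Such a manifold has an invariant holomorphic volume form [BDV, Theorem 2.7]. Contracting with it shows that the inclusion
$$\mathrm{DGA}(\mathfrak h,J)\hookrightarrow\mathrm{DGA}(X)$$
is a quasi-isomorphism. This is our only use of [HST]. It is not needed for the Lie algebra statement, and in real dimension six the result was already known [FRR].

We also use standard facts about minimal models [FHT]. The Chevalley–Eilenberg algebra of a nilpotent Lie algebra is a minimal Sullivan algebra. Minimal models are unique up to isomorphism and commute with extension of scalars. Maps from a Sullivan algebra lift through surjective quasi-isomorphisms, so minimal models are invariant under $\simeq$.

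*Necessity.* Suppose $X$ and $Y$ are weak mirrors. Propositions 4, 5 and 6 give (i). Forgetting the brackets gives (ii).

*Sufficiency.* Suppose (i) and (ii) hold. By Lemmas 3, 1 and 7, $\mathrm{DGA}(\mathfrak h,J)$ is quasi-isomorphic to $\Lambda L^*$ with zero bracket. The bracket of $\mathrm{DGA}(Y,\omega)$ is the Koszul bracket of $\omega^{-1}$. So by Lemma 7 this DGA is quasi-isomorphic to $\Omega(Y;\mathbb C)$ with zero bracket. Condition (ii) joins the two.

*Nilmanifolds and Lie algebras.* If $Y$ is a nilmanifold, its minimal model is $\Lambda\mathfrak k_{\mathbb C}^*$ by Nomizu's theorem. So (ii) means $\mathfrak k_{\mathbb C}\cong L$. The proof for nilpotent Lie algebras is identical.

*Compact mirrors.* Let $Y$ be a compact weak mirror. Its rational minimal model complexifies to $\Lambda L^*$, so $L$ is defined over $\mathbb Q$. Comparing the top nonzero cohomology groups gives $\dim Y=\dim L=2n$. Since $[\omega]^n\ne0$, a representative of $[\omega]$ in $\Lambda^2L^*$ is a symplectic form on $L$.

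Conversely, suppose that $L=\mathfrak k_{\mathbb Q}\otimes\mathbb C$ is symplectic. The Pfaffian is a nonzero polynomial on the space of closed 2-forms, which is defined over $\mathbb Q$. Hence $\mathfrak k_{\mathbb Q}$ is symplectic. Malcev's theorem gives a compact symplectic nilmanifold satisfying (ii), and it is a weak mirror of $X$ when (i) holds. ∎

## 5. Proof of Theorem C

Let $\varphi^1,\varphi^2,\varphi^3$ be a basis of $(1,0)$-forms, and write $\varphi^{j\bar k}=\varphi^j\wedge\bar\varphi^k$. By the classification in [COUV, §§2–3], we may assume that $d\varphi^1=0$ and that one of the following holds, with $\rho,\kappa\in\{0,1\}$.

**I.** $d\varphi^2=0$ and $d\varphi^3=\alpha=\rho\varphi^{12}+\sum_{j,k\le2}c_{jk}\varphi^{j\bar k}$.

These are the structures on $\mathfrak h_1,\dots,\mathfrak h_6$ and $\mathfrak h_8$, where $\mathfrak h_2=(0,0,0,0,12,34)$ and $\mathfrak h_5=(0,0,0,0,13+42,14+23)$. The structure is abelian exactly when $\rho=0$.

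**II.** $d\varphi^2=\varphi^{1\bar1}$ and $d\varphi^3=\rho\varphi^{12}+B\varphi^{1\bar2}+C\varphi^{2\bar1}\ne0$.

If $\rho=0$ and $|B|=|C|$, the algebra is $\mathfrak h_9$. If $\rho=1$, $B\in\mathbb R$ and $|C|=|B-1|$, it is $\mathfrak h_7$ for $B=1$, $\mathfrak h_{10}$ for $B=0$, and $\mathfrak h_{11}$ otherwise. All other parameters give one of $\mathfrak h_{12},\dots,\mathfrak h_{16}$.

**III.** $d\varphi^2=\varphi^{13}+\varphi^{1\bar3}$ and $d\varphi^3=i\kappa\varphi^{1\bar1}\pm i(\varphi^{1\bar2}-\varphi^{2\bar1})$.

These are the structures on $\mathfrak h_{19}^-$ and $\mathfrak h_{26}^+$.

*Testing condition (i).* A complement $\mathfrak a$ of $\mathfrak q$ is the common kernel of forms $\sigma^j=\bar\varphi^j+{}$(a $(1,0)$-form). It is an ideal exactly when the projection $\mathfrak g\to\mathfrak q$ is a homomorphism, that is, when the $\sigma^j$ satisfy the structure equations of $\mathfrak q$. It is then abelian exactly when every $d\varphi^j$ vanishes on it.

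If moreover $\mathfrak a=V_{\mathbb C}$ is real, then $\mathfrak h=JV\oplus V$. Integrability gives $[Jx,Jy]=J([Jx,y]+[x,Jy])\in JV$ for $x,y\in V$, so (c) holds.

*Computing $L$.* Put $x_j=\bar\varphi^j$, and let $z_j\in\bar{\mathfrak q}$ be dual to $\varphi^j$. These form a basis of $L^*$. If $(d\varphi^l)^{1,1}=\sum c^l_{jk}\varphi^{j\bar k}$, then the structure equations of $L$ are
$$dx_l=(d\bar\varphi^l)^{0,2},\qquad dz_j=\sum_{k,l} c^l_{jk}x_kz_l.\tag{5}$$

**Case I.** The torus case $\alpha=0$ is immediate, so assume $\alpha\neq0$. The closed forms $\sigma^1,\sigma^2$ cannot involve $\varphi^3$. Condition (i) therefore requires, for some $c\in\mathbb C$,
$$\bar\alpha+c\alpha=\rho\,\sigma^1\sigma^2,\qquad\alpha\,\sigma^1\sigma^2=0.\tag{6}$$

Let $\rho=0$. Then (6) forces $\alpha$ and $\bar\alpha$ to be proportional, which happens exactly on $\mathfrak h_3$ and $\mathfrak h_8$. On these algebras we can diagonalize, so that $\alpha=\varphi^{1\bar1}\pm\varphi^{2\bar2}$ or $\alpha=\varphi^{1\bar1}$. Then $\sigma^j=\bar\varphi^j+\varphi^j$ is a real solution.

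Let $\rho=1$. Then $P=\langle\alpha,\bar\alpha\rangle=d\mathfrak g^*$ is a plane, and (6) forces the wedge pairing on $P$ to be degenerate. Its rank is $2,1,2,0$ on $\mathfrak h_2,\mathfrak h_4,\mathfrak h_5,\mathfrak h_6$ respectively. This leaves $\mathfrak h_4$ and $\mathfrak h_6$.

On those two algebras the radical contains a nonzero real form $u\alpha+\bar u\bar\alpha$. It has square zero, so it equals $e^1e^2$ for real closed 1-forms $e^1,e^2$. Put $e^3=u\varphi^3+\bar u\bar\varphi^3$, so that $de^3=e^1e^2$. The common kernel of $e^1,e^2,e^3$ is a real ideal. It is abelian because $\alpha e^1e^2=0$. It is complementary to $\mathfrak q$ because $(e^1e^2)^{0,2}\ne0$.

Let $m=\operatorname{rank}(c_{jk})$, and note that $\alpha^2\ne0$ exactly when $m=2$. Clearly $m=1$ on $\mathfrak h_8$ and $m=2$ on $\mathfrak h_3$. On $\mathfrak h_6$ we have $\alpha^2=\alpha\bar\alpha=0$, so $m=1$. On $\mathfrak h_4$ the isotropic vectors of $P$ form a conjugation-stable line, which cannot contain $\alpha$, so $m=2$.

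By (5), $dx_3=\rho x_1x_2$ and $dz_j=\sum_kc_{jk}x_kz_3$ for $j=1,2$. For $(\rho,m)=(0,1),(0,2),(1,1),(1,2)$, the algebra $L$ is thus the complexification of $\mathfrak h_8,\mathfrak h_6,\mathfrak h_6,\mathfrak h_7$ respectively.

**Case II.** The equations $d\sigma^1=d\sigma^2=0$ force
$$\sigma^1=\bar\varphi^1+s\varphi^1,\qquad\sigma^2=\bar\varphi^2+\varphi^2+t\varphi^1.$$
Write $\sigma^3=\bar\varphi^3+c\varphi^3+u\varphi^2+v\varphi^1$. The remaining conditions, $d\sigma^3=\rho\sigma^1\sigma^2$ and $d\varphi^3|_{\mathfrak a}=0$, become
$$\bar B-cC=\rho,\quad cB-\bar C=\rho s,\quad\rho c=\rho s,\quad u=-\rho t,\quad B-sC=\rho.$$
For $\rho=0$ these imply $|B|=|C|$. For $\rho=1$ they imply $B=\bar B$ and $(B-1)^2=|C|^2$.

Conversely, under these conditions take $t=u=v=0$ and

- $s=B/C$ and $c=\bar B/C$, if $\rho=0$;
- $s=c=(B-1)/C$, if $\rho=1$ and $C\ne0$;
- $s=c=1$, if $\rho=1$ and $C=0$.

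These are solutions with $|s|=|c|=1$, so $\mathfrak a$ is real.

By (5), the nonzero differentials of $L$ are
$$dx_3=\rho x_1x_2,\qquad dz_2=Cx_1z_3,\qquad dz_1=x_1z_2+Bx_2z_3.$$
For $\mathfrak h=\mathfrak h_9,\mathfrak h_7,\mathfrak h_{10},\mathfrak h_{11}$, rescaling and reordering identifies $L$ with the complexification of $\mathfrak h_9,\mathfrak h_4,\mathfrak h_{10},\mathfrak h_{11}$ respectively.

**Case III.** We show that $L$ is not symplectic. Put $y=\pm iz_3$, and replace $x_2$ by $x_2\pm\kappa x_1$. Then $x_1,x_3,y$ are closed, and
$$dx_2=x_1x_3,\qquad dz_2=-x_1y,\qquad dz_1=x_3z_2+x_2y.$$

Let $S$ be the subalgebra generated by $x_1,x_2,x_3,y,z_2$. Write a closed 2-form as $\eta z_1+\Omega'$ with $\eta,\Omega'\in S$. Then $\eta$ is closed, so $\eta\in\langle x_1,x_3,y\rangle$. Moreover
$$\eta\,(x_3z_2+x_2y)\in dS^2=\langle x_1x_3y,\ x_1(x_3z_2-x_2y)\rangle.$$
Comparing monomials gives $\eta=0$, so the form is degenerate.

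**Conclusion.** Each of (a) and (b) implies that (i) holds and $L$ is symplectic, by Theorems A and B and Lemma 3. The three cases show that these two conditions imply (d), and that (d) implies (c). Theorem A gives (c)⇒(b). Under (d) the algebra $L$ is also defined over $\mathbb Q$, so Theorem B gives (a).

Finally, by the real and complex classifications of six-dimensional nilpotent Lie algebras [BM], each $\mathfrak k$ in the table is the only real form of its complexification. The last assertion of Theorem C now follows from Theorem B. ∎

## 6. Mirrors beyond semi-direct products

For $m\geq2$, define a nilpotent Lie algebra of dimension $2m+4$ with $(1,0)$-forms $\psi^1,\psi^2,\varphi^1,\dots,\varphi^m$ by
$$d\psi^1=d\psi^2=d\varphi^1=0,\qquad d\varphi^{j+1}=\varphi^j\wedge\lambda,\qquad\lambda=\operatorname{Re}\psi^1+i\operatorname{Re}\psi^2.$$
The real structure constants are rational, so lattices exist.

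Use the basis dual to $\lambda,\varphi^j,\bar\lambda,\bar\varphi^j,\operatorname{Im}\psi^k$. It gives a decomposition into ideals $\mathfrak g=\mathfrak f\oplus\bar{\mathfrak f}\oplus\mathfrak c$. Here $\mathfrak c\cong\mathbb C^2$ is central, and
$$\mathfrak f=\mathbb Ce\ltimes W,\qquad W=\langle w_1,\dots,w_m\rangle,\qquad[e,w_j]=w_{j+1},\quad w_{m+1}=0.$$
The abelian ideal $\mathfrak a_1=W\oplus\bar W\oplus\mathfrak c$ meets $\bar{\mathfrak q}$ in $W$ and $\mathfrak q$ in $\bar W$.

Any ideal $\mathfrak a$ with $\mathfrak a+\mathfrak q=\mathfrak g$ contains an element $p$ with $\varphi^j(p)=\delta_{j1}$. Since $[e,p]=w_2$, it follows that
$$w_2,\dots,w_m\in\mathfrak a\cap\bar{\mathfrak q}.\tag{7}$$

**Example 1 (dimension 8: $\varepsilon$ is needed).** For $m=2$, the pair $(\mathfrak a_1,\varphi^1\varphi^2+\bar\varphi^1\bar\varphi^2)$ is real and admissible. So there is a real strict mirror. By (7), no admissible pair has $\varepsilon=0$. In particular, $(\mathfrak h,J)$ is not a totally real semi-direct product.

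**Example 2 (dimension 10: a weak mirror but no strict mirror).** Let $m=3$. The ideal $\mathfrak a_0=W\oplus\mathfrak c$ satisfies (i), and
$$L\cong\mathfrak d/I(\mathfrak a_0,0)=(\mathfrak g/\mathfrak a_0)\ltimes\mathfrak a_0^*\cong\mathfrak f\oplus\mathfrak f\oplus\mathbb C^2.$$
The algebra $\mathfrak f\cong(0,0,12,13)$ is rational and has the symplectic form $e^{14}+e^{23}$. By Theorem B, the nilmanifold has a compact weak mirror.

Suppose $(\mathfrak a,\varepsilon)$ were admissible. By (7), $\mathfrak a$ commutes with $w_2$, so $\lambda|_{\mathfrak a}=0$. Likewise $\bar\lambda|_{\mathfrak a}=0$. Hence $\mathfrak a\subset\mathfrak a_1$ and $\mathfrak a\cap\bar{\mathfrak q}\subset W$. This intersection has even dimension, so by (7) it equals $\langle w_2,w_3\rangle$. But
$$\varepsilon(w_2,w_3)=\varepsilon([e,p],w_3)=-\varepsilon(p,[e,w_3])=0,$$
which contradicts nondegeneracy. So there is no strict mirror, even over $\mathbb C$.

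**Example 3 (dimension 10: non-real ideals are needed).** Take
$$d\varphi^1=d\varphi^2=0,\quad d\varphi^3=\varphi^{1\bar1}-\varphi^{2\bar2},\quad d\varphi^4=\varphi^{1\bar2},\quad d\varphi^5=\varphi^{2\bar1}.$$
Let $\mathfrak a$ be the common kernel of the closed forms
$$\bar\varphi^1-\varphi^2,\quad\bar\varphi^2+\varphi^1,\quad\bar\varphi^3+\varphi^3,\quad\bar\varphi^4+\varphi^5,\quad\bar\varphi^5+\varphi^4.$$
It is an ideal complementary to $\mathfrak q$ and to $\bar{\mathfrak q}$, and every $d\varphi^j$ vanishes on it. So $(\mathfrak a,0)$ is admissible. All the data have rational coefficients in the basis $\varphi^j,\bar\varphi^j$. Hence $(\mathfrak d/I,\omega_I)$ is defined over $\mathbb Q$, and a real strict mirror exists.

However, no real admissible pair exists. Let $V$ be a real abelian ideal with $V+JV=\mathfrak h$. Its image under $(\varphi^1,\varphi^2)$ contains a basis $u,v$ of $\mathbb C^2$. Since $V$ is abelian, the structure equations force $i(uv^*-vu^*)$ to be a scalar matrix. This is impossible, because that Hermitian matrix has signature $(1,1)$.
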